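\documentclass{amsart}

\title{Potential congruences and Serre's uniformity problem\\ for semistable abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bbQ}}
\newcommand{\Fbar}{\overline{\bbF}}
\newcommand{\Zhat}{\widehat{\bbZ}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\GL}{GL}
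\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Symp}{Sp}
\newcommand{\eniii}{\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We study the Galois representations of semistable principally polarised abelian varieties with trivial endomorphism ring over a fixed number field. In every dimension $g$ outside a sparse set $\{10,16,32,126,\dots\}$ we show that, with finitely many exceptions, the index of the image of Galois in $\GSp_{2g}(\Zhat)$ is bounded in terms of the Szpiro ratio. No assumption is made on the toric ranks at the bad primes. It follows that Vojta's conjecture, a proof of which has recently been announced, gives a positive answer to Serre's uniformity question for these abelian varieties.

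The main difficulty is to exclude absolutely irreducible mod $p$ images, such as tensor products. These give rise to congruences only over fields whose degree grows with $p$. We exclude them using an estimate, valid over $\Qbar$, for the common degeneration of two isogenous abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\Qbar$ be a number field with absolute Galois group $G_K$, and let $A/K$ be a principally polarised abelian variety of dimension $g$. The torsion points of $A$ give representations
\[
\bar\rho_{A,N}\colon G_K\to\GSp_{2g}(\bbZ/N\bbZ)\qquad\text{and}\qquad\rho_A\colon G_K\to\GSp_{2g}(\Zhat).
\]
An \emph{$N$-congruence} between $A$ and a second abelian variety $A'/K$ is a $G_K$-isomorphism $A[N]\to A'[N]$.

For elliptic curves, non-surjective representations and congruences are closely related. Halberstadt \cite{Halb} and Cremona--Freitas \cite{CF} related images in the normaliser of a Cartan subgroup to $p$-congruences between quadratic twists. Frengley \cite{Fr} extended this to composite $N$, and conjectured a complete list of such congruences over $\bbQ$. For prime $N$ this conjecture is essentially the remaining case of Serre's uniformity question \cite{Se72}, which asks whether $\bar\rho_{E,p}$ is surjective for every non-CM elliptic curve $E/K$ once $p$ exceeds a bound depending only on $K$.

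This question has recently been answered, although not with the conjectured bound. Alp\"oge and a collaborator have announced proofs of Vojta's conjecture and of Serre's uniformity for elliptic curves (see \cite[Section 1.4]{Tu} and \cite[Section 1]{BMV}). Turcas \cite{Tu} deduced the latter from the Bombieri--Lang conjecture. He uses the congruences given by a non-surjective representation to construct many abelian surfaces over a single field of bounded degree.

We consider the same question for $g\geq2$, assuming that $\End(A_{\Qbar})=\bbZ$. For a \emph{fixed} $A$, the image of $\rho_A$ is open if $g$ is odd or $g\in\{2,6\}$ (Serre \cite{Se86}), and more generally if $2g$ is not of the form $a^k$ or $\binom{2k}{k}$ with $k\geq3$ odd (Pink \cite{Pi}, together with \cite{CM}). Hall \cite{Hall} treated all $g$ when $A$ has a place of toric rank $1$, and Zywina \cite{Zy} gave bounds which depend on the height of $A$ and an auxiliary prime. For a uniform statement there is a new obstacle when $g\geq3$. The group $\GSp_{2g}(\bbF_p)$ has subgroups, such as $\GL_2\otimes\GO_g$, which are compatible with the action of inertia at $p$ and whose subgroups of bounded index are all absolutely irreducible. An image of this kind gives no isogeny and no congruence over a field of bounded degree.

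\begin{defn}
We say that $A/K$ is \emph{typical} if it is principally polarised and $\End(A_{\Qbar})=\bbZ$. For semistable $A/K$ we put
\[
n(A)=\sum_{v\text{ bad}}\log q_v\qquad\text{and}\qquad\sigma(A)=\frac{\max\{1,h(A)\}}{1+n(A)},
\]
where $q_v$ is the order of the residue field at $v$ and $h(A)$ is the stable Faltings height. We call $\sigma(A)$ the \emph{Szpiro ratio} of $A$.
\end{defn}

Let $\cE$ be the set of $g$ such that either $2g=\binom{2k}{k}$ with $k\geq3$ odd, or $2g=2^k$ with $k\geq5$ and $k\equiv1,2\pmod 4$. Thus
\[
\cE=\{10,16,32,126,256,512,1716,\dots\},
\]
and $\cE$ has $O(\log x)$ elements up to $x$. Note that $\cE$ does not contain $4$, $108$ or $500$, which are excluded in Pink's theorem. We prove the following unconditionally.

\begin{theorem}\label{thm:main}
Let $K$ be a number field, let $g\notin\cE$, and let $\sigma>0$. There exists a constant $C=C(K,g,\sigma)$ such that
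\[
[\GSp_{2g}(\Zhat):\rho_A(G_K)]\leq C
\]
for every typical semistable abelian variety $A/K$ of dimension $g$ with $\sigma(A)\leq\sigma$ and $n(A)\geq C$.
\end{theorem}

By Faltings' theorem \cite{Fa} the condition $n(A)\geq C$ excludes only finitely many $A$. Vojta's conjecture (in the form recalled as Conjecture \ref{conj:vojta}) bounds the Szpiro ratio, and we deduce:

\begin{theorem}\label{thm:vojta}
Assume Vojta's conjecture. Let $K$ be a number field, let $S$ be a finite set of places of $K$, and let $g\notin\cE$. There exists a constant $C=C(K,S,g)$ such that, for all but finitely many typical abelian varieties $A/K$ of dimension $g$ which are semistable outside $S$,
\begin{enumerate}[label=\eniii]
\item the image of $\rho_A$ has index at most $C$ in $\GSp_{2g}(\Zhat)$,
\item the representation $\bar\rho_{A,p}$ is surjective for every prime $p>C$, and
\item there is no $N$-congruence between $A$ and a nontrivial quadratic twist of $A$ with $N>C$.
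\end{enumerate}
\end{theorem}

In the dimensions covered by Pink's theorem (for example $g=2,3,5,6,7,8,9$) each of the finitely many exceptions has open image, so after increasing $C$ there are no exceptions. We keep Vojta's conjecture as a hypothesis because we have not compared the announced statement with Conjecture \ref{conj:vojta}. Our constants are not effective. We are not able to remove the semistability assumption or the set $\cE$ (see Remark \ref{rem:limits}), and we do not prove the explicit conjecture of \cite{Fr}.

The idea of the proof is as follows. Suppose that $A[p]$ is a tensor product. Inertia at a bad prime acts through $1+X$ with $X^2=0$, so it acts on only one tensor factor. An endomorphism of a different factor therefore commutes with inertia at a positive proportion of the bad places of $\Qbar$. It is a \emph{potential congruence} of $A$ with itself, defined over a field whose degree grows with $p$. Gluing along it gives an abelian variety $B$, isogenous to $A^8$, which degenerates at these places at least as much as $A$ does. On the other hand, $A^8$ and $B$ have the same $\ell$-torsion for every prime $\ell\neq p$. Runge's method at a fixed level $\ell$ then shows that they can have very little common degeneration. This last step does not depend on the field of definition of $B$.

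Several ingredients come from earlier work. Quotients of $A\times A$ by graphs were used to bound Galois images by Masser--W\"ustholz \cite{MW93}. Passing from the varying prime $p$ to a fixed level, by means of isogenous abelian varieties, is the idea of Turcas \cite{Tu}. Our form of Runge's method is in the spirit of \cite{Bo}, \cite{Le} and \cite{BP}. The use of the Szpiro ratio to obtain uniform bounds goes back to Frey and to Hindry--Silverman \cite{HS}, and Vojta's conjecture was applied to Siegel modular varieties by Abramovich--V\'arilly-Alvarado \cite{AV}. The group theory follows Serre \cite{Se79,Se86}, Pink \cite{Pi} and Noot \cite{Noot}.

In Section \ref{sec:degen} we recall some facts about degenerations and heights, and prove the form of Runge's method that we need. In Section \ref{sec:mono} we compute the monodromy of the families which arise. Section \ref{sec:isog} contains our main technical result, on the common degeneration of isogenous abelian varieties (see Theorem \ref{thm:common}). We apply it to the mod $p$ image in Section \ref{sec:modp}. Finally in Section \ref{sec:adelic} we treat the small primes and prove Theorems \ref{thm:main} and \ref{thm:vojta}.

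\section{Degenerations of Abelian Varieties and Heights}\label{sec:degen}

From now on we fix $K$ and $g\notin\cE$. We argue by contradiction, using sequences of the following kind.

\begin{defn}
A \emph{Szpiro sequence} is a sequence of typical semistable abelian varieties $A_i/K$ of dimension $g$ such that $n_i=n(A_i)$ tends to infinity and $h(A_i)=O(n_i)$.
\end{defn}

The bad primes of a semistable abelian variety over $K$ are determined by its $\Qbar$-isomorphism class. Hence each class occurs only finitely often in a Szpiro sequence.

A sequence of points on an irreducible variety over $\Qbar$ is \emph{generic} if every proper closed subset contains only finitely many terms. By noetherian induction, a sequence in which each point occurs finitely often has a subsequence which is generic in a subvariety of positive dimension.

\subsection{The Monodromy Pairing}
For this subsection see \cite[Expos\'e IX]{SGA7} and \cite{Ra94}. Let $A$ be a principally polarised abelian variety with bad semistable reduction over a finite extension $F$ of $\bbQ_q$. Let $\Lambda$ be the character group of the toric part of the reduction, of rank $t\geq1$. The monodromy pairing is a positive definite form $b\colon\Lambda\times\Lambda\to\bbZ$. Under a finite extension of $F$ it is multiplied by the ramification index.

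For every prime $p$ the toric part $T=\Hom(\Lambda,\mu_p)$ is an isotropic subspace of $A[p]$, and $A[p]/T^\perp=\Lambda/p\Lambda$. If $p\neq q$ then $T^\perp$ consists of the points which extend to the identity component of the N\'eron model. After choosing a generator of $\mu_p$, the form $b$ defines a map
\[
X\colon A[p]\to\Lambda/p\Lambda\to T\subset A[p].
\]
We have $X\in\fsp(A[p])$ and $X^2=0$. If $p\nmid\det b$ then $X$ has image $T$ and kernel $T^\perp$.

\begin{lemma}\label{lem:inertia}
For every odd prime $p$, the image of inertia in $\GSp(A[p])$ contains $1+X$.
\end{lemma}

\begin{proof}
When $p\neq q$ this is Grothendieck's description of the action of inertia \cite[IX.9]{SGA7}. Suppose that $p=q$. After an unramified extension, $A[p]$ is the $p$-torsion of a $1$-motive $[u\colon\Lambda\to G]$, where $G$ is an extension of an abelian scheme over $\mathcal{O}_F$ by the split torus with character group $\Lambda$. Let $\pi$ be a uniformiser. We may write $u=u_0+\pi^b$, where $\pi^b(x)$ is the point $y\mapsto\pi^{b(x,y)}$ of the torus and $u_0$ takes values in $G(\mathcal{O}_F)$ (see \cite[Section 4.5]{Ra94}). The $p$-torsion $M_0$ of $[u_0\colon\Lambda\to G]$ is finite and flat over $\mathcal{O}_F$. A choice of $\pi^{1/p}$ identifies $M_0$ with $A[p]$. Under this identification, an element of $G_F$ which is trivial on $M_0$ and $\mu_p$, but moves $\pi^{1/p}$, acts on $A[p]$ as $1+cX$ with $c\neq0$.

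Let $e$ be the absolute ramification index of $F$, and consider the ramification group with upper index $ep/(p-1)$. It acts trivially on $M_0$ and $\mu_p$ by Fontaine's bound \cite[Th\'eor\`eme A]{Fo}, which applies to all upper indices greater than $ep/(p-1)-1$. It moves $\pi^{1/p}$, since $ep/(p-1)$ is the last upper break of $F(\mu_p,\pi^{1/p})/F$.
\end{proof}

\subsection{Heights}
Let $\nu$ be the $G_K$-invariant measure on the finite places of $\Qbar$ for which the places above a place $v$ of $K$ have total mass $\log q_v$. The bad places of a semistable $A/K$ then have mass $n(A)$. We normalise the valuation at each place $w$ of $\Qbar$ so that $K^\times$ has value group $\bbZ$.

Let $E$ be an effective Cartier divisor on a projective variety $Z/\Qbar$. Choose a projective model of $(Z,E)$ over $\mathcal{O}_k[1/M]$, for some number field $k$ and integer $M$. For $z\in(Z\setminus E)(\Qbar)$ and $w\nmid M$, let $\lambda_w(E,z)\geq0$ be the valuation at $z$ of a local equation for $E$. The local heights at the remaining places are bounded below, so
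\begin{equation}\label{eq:local}
\int_{w\nmid M}\lambda_w(E,z)\,d\nu(w)\leq[K:\bbQ]\,h_E(z)+O(1).
\end{equation}
Here $h_E$ is an absolute Weil height, and the error term does not depend on $z$ or on its degree. We will enlarge $M$ freely, but always independently of $z$. This discards a set of places of bounded mass, and we refer to the remaining places as \emph{almost all} $w$.

Let $\mathcal{A}_\gamma$ be the moduli scheme over $\bbZ[\zeta_3,1/3]$ of principally polarised abelian varieties of dimension $\gamma$ with symplectic level $3$ structure. We fix a smooth projective toroidal compactification $\Abar_\gamma$ with boundary divisor $\cD_\gamma$. The universal family extends to a semiabelian scheme over $\Abar_\gamma$ (see \cite[IV.6.7 and V.5.8]{FC}). We regard a principally polarised abelian variety as a point of $\mathcal{A}_\gamma(\Qbar)$ by choosing any level structure.

Suppose that $B\in\mathcal{A}_\gamma(\Qbar)$ has toric rank $t\geq1$ at $w$. Choose a finite extension of $K$ over which $B$ is semistable, let $e$ be its ramification index at $w$, and let $b$ be the monodromy pairing. We put $\delta_w(B)=(\det b)^{1/t}/e$, which is independent of this choice. At a place of good reduction we put $\delta_w(B)=0$. If $A$ is semistable over $K$ then $\delta_w(A)\geq1$ at every bad place.

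\begin{lemma}\label{lem:toroidal}
There exists $c_\gamma>0$ such that $\lambda_w(\cD_\gamma,B)\geq c_\gamma\delta_w(B)$ for all $B\in\mathcal{A}_\gamma(\Qbar)$ and $w\nmid3$.
\end{lemma}

\begin{proof}
We work over a local field over which the point $B$ is defined. Let $m_1,\dots,m_s$ be its intersection multiplicities with the local branches of $\cD_\gamma$. By the construction of $\Abar_\gamma$ there is a surjection $\bbZ^\gamma\to\Lambda$ under which $b$ pulls back to $\sum m_jb_j$, where the $b_j$ are the generators of a cone in the chosen decomposition \cite[IV.5.7 and IV.6.7]{FC}. There are finitely many cones modulo $\GL_\gamma(\bbZ)$, so we may assume that this matrix has entries $O(\sum m_j)$. It has a nonzero principal $t\times t$ minor, and such a minor is a multiple of $\det b$. Hence $\det b=O((\sum m_j)^t)$.
\end{proof}

\begin{lemma}\label{lem:heights}
Let $Z/\Qbar$ be an irreducible projective variety with a map to $\Abar_\gamma\times\Abar_{\gamma'}$ which is generically finite onto its image. Let $(z_i)$ be a generic sequence in $Z$ with images $(A_i,B_i)\in\mathcal{A}_\gamma\times\mathcal{A}_{\gamma'}$. Then for every Cartier divisor $L$ on $Z$ we have $h_L(z_i)=O(\max\{1,h(A_i),h(B_i)\})$. The same holds for a single factor.
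\end{lemma}

\begin{proof}
The Hodge bundle is ample on the product of the minimal compactifications, so its pullback $\omega$ to $Z$ is big. Hence $m\omega\pm L$ are linearly equivalent to effective divisors for some $m$, and their supports contain only finitely many $z_i$. The height attached to the Hodge bundle agrees with the Faltings height up to a logarithmic error (see \cite[Section 3]{Fa} and \cite[V.4]{FC}).
\end{proof}

\begin{coro}\label{coro:mostplaces}
Let $(A_i)$ be a Szpiro sequence and let $p_i\to\infty$ be primes. Let $\mathcal{S}_i$ be the set of bad places of $A_i$ at which the monodromy pairing over $K_v$ has determinant prime to $p_i$. Then $\nu(\mathcal{S}_i)\geq n_i/2$ for all large $i$.
\end{coro}

\begin{proof}
Suppose that this fails along a subsequence, which we may take to be generic in its closure in $\Abar_g$. By \eqref{eq:local} and Lemmas \ref{lem:toroidal} and \ref{lem:heights}, we have $\int_{w\nmid3}\delta_w(A_i)\,d\nu=O(n_i)$. At a bad place outside $\mathcal{S}_i$ we have $\delta_w(A_i)\geq p_i^{1/g}$. These places therefore have mass $o(n_i)$, a contradiction.
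\end{proof}

\subsection{Runge's Method}
Let $Z/\Qbar$ be a smooth projective variety of dimension $d\geq1$, and let $D=\sum D_j$ be a simple normal crossings divisor on $Z$. Fix a very ample divisor $L$ such that each $L+D_j$ is very ample.

\begin{lemma}\label{lem:runge}
There is a constant $C_0$, depending only on $(Z,D,L)$, with the following property. Let $\pi\colon\widetilde Z\to Z$ be the normalisation of $Z$ in a connected Galois \'etale cover of $Z\setminus D$. Let $\varepsilon>0$, and let $\widetilde E$ be the sum, with multiplicities, of at most a proportion $\varepsilon$ of the components of $\pi^*D_j$. Then $\widetilde E$ is a Cartier divisor, and for every generic sequence $(\tilde z_i)$ in $\widetilde Z$ we have
\[
h_{\widetilde E}(\tilde z_i)\leq C_0\,\varepsilon^{1/d}\,h_L(\pi(\tilde z_i))+O(1).
\]
\end{lemma}

\begin{proof}
Locally analytically $\widetilde Z$ is the quotient of a polydisc by a finite diagonal group, so $\pi^{-1}(D_j)$ is locally irreducible. Its components are therefore disjoint. Hence $\widetilde E$ agrees with $\pi^*D_j$ near its support. In particular it is Cartier, and $\mathcal{O}(\widetilde E)|_{\widetilde E}=\pi^*\mathcal{O}(D_j)|_{\widetilde E}$. Since $h_{\widetilde E}\leq h_{\pi^*D_j}+O(1)$ outside $\pi^{-1}(D)$, we may assume that $\varepsilon$ is small in terms of $(Z,D,L)$.

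Let $0<\eta\leq1$ be rational and let $m$ be large and divisible. Filtering by the order of vanishing along $\widetilde E$ gives
\[
h^0(\eta m\pi^*L-m\widetilde E)\geq h^0(\eta m\pi^*L)-\sum_{k=0}^{m-1}h^0\big(\widetilde E,\pi^*(\eta mL-kD_j)\big).
\]
The divisor $2mL-(\eta mL-kD_j)$ is base point free, so each term of the sum is at most $h^0(\widetilde E,2m\pi^*L)$. The components of $\pi^*D_j$ are conjugate, so $\widetilde E\cdot(\pi^*L)^{d-1}\leq\varepsilon\deg(\pi)\,(D_j\cdot L^{d-1})$. The right hand side is therefore at least
\[
\deg(\pi)\,\frac{m^d}{d!}\Big(\eta^dL^d-2^{d-1}d\,\varepsilon\,(D_j\cdot L^{d-1})\Big)+O(m^{d-1}).
\]
This is positive for some $\eta\leq C_0\varepsilon^{1/d}$. Thus $\eta m\pi^*L-m\widetilde E$ has a nonzero section, and its height is bounded below away from the zeros of that section.
\end{proof}

\section{Monodromy of Degenerating Families}\label{sec:mono}

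The set $\cE$ comes from the following classification.

\begin{lemma}\label{lem:classification}
Let $V$ be a symplectic space of dimension $2g$ over an algebraically closed field of characteristic $0$. Let $\fs\subset\fsp(V)$ be a simple Lie algebra which acts irreducibly and contains a semisimple element with eigenvalues $\pm\frac12$. Then $\fs=\fsp(V)$.
\end{lemma}

\begin{proof}
By \cite[Section 3]{Se79} (see also \cite[Section 4]{Pi}), if a semisimple element has exactly two eigenvalues on an irreducible representation of a simple Lie algebra, then the representation is an exterior power in type $A$, the spin representation in type $B$, the standard representation in type $C$ or $D$, or a half-spin representation in type $D$. Apart from type $C$ (including $A_1$ and $B_2$), the symplectic ones are $\bigwedge^k$ for $A_{2k-1}$ with $k\geq3$ odd, the spin representation of $B_k$ with $k\geq5$ and $k\equiv1,2\pmod4$, and the half-spin representations of $D_k$ with $k\geq6$ and $k\equiv2\pmod4$. In each of these cases $g\in\cE$.
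\end{proof}

\begin{lemma}\label{lem:onefactor}
Let $V=V_1\otimes\dots\otimes V_s$, over a field whose characteristic does not divide $2\dim V$. Let $X=\sum X_j\in\End(V)$ with $X_j\in\fsl(V_j)$. If $X^2$ is a scalar then at most one $X_j$ is nonzero.
\end{lemma}

\begin{proof}
Write each $\End(V_j)$ as the sum of the scalars and $\fsl(V_j)$. For $j\neq k$ the component of $X^2$ in $\fsl(V_j)\otimes\fsl(V_k)$ is $2X_j\otimes X_k$.
\end{proof}

\begin{prop}\label{prop:monodromy}
Let $U$ be a smooth connected complex variety, and let $A\to U$ be a principally polarised abelian scheme of relative dimension $g$. Suppose that some fibre has endomorphism ring $\bbZ$, and that the monodromy group contains an element $1+X$ with $X\neq0$ and $X^2=0$.
\begin{enumerate}[label=\eniii]
\item The monodromy group of $A$ is Zariski dense in $\Symp_{2g}$.
\item Let $B\to U$ be a second principally polarised abelian scheme. Either the Zariski closure of the monodromy group of $A\times B$ contains $\Symp_{2g}\times1$, or there is an integer $m\geq1$ such that for every $u\in U$ there exists $\phi\colon A_u\to B_u$ with $\phi^*\theta_B=m\theta_A$. Here $\theta$ denotes the polarisation.
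\end{enumerate}
\end{prop}

\begin{proof}
Choose $u\in U$ which is Hodge generic for $A\times B$, and put $H_A=H_1(A_u,\bbQ)$ and $H_B=H_1(B_u,\bbQ)$. We use two standard facts (see \cite{An}). Homomorphisms between the fibres at $u$ extend over a finite \'etale cover of $U$. The Lie algebra of the monodromy group is a semisimple ideal in the Lie algebra of the Hodge group. Let $H$ be the operator acting as $\pm\frac12$ on the two Hodge components.

(i) We have $\End(A_u)=\bbZ$. Hence the Hodge Lie algebra $\fm\subset\fsp(H_A)$ is absolutely irreducible, and so semisimple. Thus $H_A\otimes\bbC$ is a tensor product of representations of the simple factors of $\fm_\bbC$. By Lemma \ref{lem:onefactor}, $H$ lies in a single factor. Since $\fm$ has no proper ideal defined over $\bbQ$ which contains $H$, the simple factors are all Galois conjugate. The rational element $X$ also lies in a single factor, which is therefore defined over $\bbQ$. So $\fm_\bbC$ is simple, and $\fm=\fsp(H_A)$ by Lemma \ref{lem:classification}. The monodromy Lie algebra is a nonzero ideal of $\fm$, which proves (i).

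(ii) By (i) the monodromy Lie algebra of $A\times B$ has an ideal $\fa$ which maps isomorphically to $\fsp(H_A)$. If $\fa$ acts trivially on $H_B$ we are in the first case, so suppose that it does not. Since $\fa$ is an ideal of the Hodge Lie algebra of $A_u\times B_u$, we may write $H=H_\fa+H'$, where $H_\fa\in\fa_\bbC$ and $H'$ is semisimple and commutes with $\fa$. On $H_A$ we have $H'=0$.

Consider a nontrivial irreducible $\fa$-submodule of an eigenspace of $H'$ in $H_B\otimes\bbC$. If its highest weight is $(a_1,\dots,a_g)$, then the extreme eigenvalues of $H_\fa$ on it are $\pm\frac12\sum a_j$. As $H$ has eigenvalues $\pm\frac12$, the submodule is the standard representation and $H'$ acts on it as $0$. It follows that $\Hom_\fa(H_A,H_B)$ is nonzero and that its elements commute with $H$. So there is a nonzero homomorphism $\phi\colon A_u\to B_u$. We have $\phi^*\theta_B=m\theta_A$ for some $m\geq1$, since $\End(A_u)=\bbZ$, and $\phi$ extends over a finite \'etale cover of $U$.
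\end{proof}

\section{Isogenous Abelian Varieties and Potential Congruences}\label{sec:isog}

We now prove our main technical result. Note that it makes no assumption on the fields of definition of the $B_i$.

\begin{theorem}\label{thm:common}
Let $(A_i)$ be a Szpiro sequence, let $p_i\to\infty$ be primes, and let $r\geq1$. Let $B_i/\Qbar$ be principally polarised abelian varieties such that
\begin{enumerate}[label=\eniii]
\item there is an isogeny $f_i\colon A_i^r\to B_i$ whose degree is a power of $p_i$,
\item every nonzero $\phi\colon A_i\to B_i$ satisfies $\phi^*\theta_{B_i}=m\theta_{A_i}$ with $m\geq p_i$, and
\item we have $h(B_i)\leq O(n_i)$.
\end{enumerate}
Then the set $\Sigma_i$ of places $w$ with $\delta_w(B_i)\geq1$ satisfies $\nu(\Sigma_i)=o(n_i)$.
\end{theorem}

\begin{proof}
Suppose not. After passing to a subsequence we have $\nu(\Sigma_i)\geq cn_i$ for some $c>0$, and the points $(A_i,B_i)$ are generic in a closed subvariety $Z_0\subset\Abar_g\times\Abar_{rg}$ of dimension $d\geq1$.

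Choose a resolution $Z\to Z_0$ on which the preimage of the boundary is a simple normal crossings divisor $D=\sum D_j$, and on which the sum of the ideals of $\cD_g$ and $\cD_{rg}$ becomes the ideal of a divisor $E=\sum e_jD_j$. Put $U=Z\setminus D$, and write $A$ and $B$ for the two semiabelian schemes over $Z$. Both have positive toric rank along each component of $E$. For large $i$ the point $(A_i,B_i)$ lifts to $z_i\in U(\Qbar)$. For almost all $w$ we have
\[
\lambda_w(E,z_i)=\min\{\lambda_w(\cD_g,A_i),\lambda_w(\cD_{rg},B_i)\}.
\]
Each $w\in\Sigma_i$ is a bad place for $A_i$. By Lemma \ref{lem:toroidal} there is therefore a constant $c'>0$ such that
\begin{equation}\label{eq:lower}
\int_{w\nmid M}\lambda_w(E,z_i)\,d\nu\geq c'n_i-O_M(1)
\end{equation}
for every sufficiently divisible $M$. In particular $E\neq0$.

\medskip\noindent\emph{Step 1: A cover of level $\ell$.}
The local monodromy of $A$ around a component of $E$ has the form required in Proposition \ref{prop:monodromy}. The second case of Proposition \ref{prop:monodromy}(ii) is excluded by hypothesis (ii). So the Zariski closure of the monodromy group of $A\times B$ contains $\Symp_{2g}\times1$. By strong approximation \cite[Theorem 5.1]{No}, the reduction of this monodromy group modulo $\ell$ contains $\Symp_{2g}(\bbF_\ell)\times1$ for every large prime $\ell$.

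Fix such a prime $\ell$ and put $V=\bbF_\ell^{2g}$. Consider the finite \'etale cover of $U$ which parametrises pairs of isomorphisms $V\to A[\ell]$ and $V^r\to B[\ell]$. For large $i$ we have $p_i\neq\ell$. We lift $z_i$ to a point $\tilde z_i$ by choosing any isomorphism $V\to A_i[\ell]$, and taking the second isomorphism to be
\[
V^r\longrightarrow A_i[\ell]^r\xrightarrow{\ f_i\ }B_i[\ell].
\]
After passing to a subsequence, the $\tilde z_i$ lie on a single connected component $\widetilde U$. On $\widetilde U$ the Weil pairings give fixed symplectic forms on $V$ and $V^r$, and the Galois group of $\widetilde U\to U$ contains $\Symp(V)\times1$. Let $\pi\colon\widetilde Z\to Z$ be the normalisation of $Z$ in $\widetilde U$.

\medskip\noindent\emph{Step 2: Few boundary components are met.}
Choose a normal projective model $\mathcal{Z}$ of $\widetilde Z$ over some $\mathcal{O}_k[1/M]$, with $3\ell\mid M$, which maps to $\Abar_g\times\Abar_{rg}$. After enlarging $M$ we may assume that the pullback of each $D_j$ to $\mathcal{Z}$ is the sum of the closures of its components, and that these are Cartier divisors (with their multiplicities).

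The group scheme $A[\ell]$ is \'etale and separated over the normal scheme $\mathcal{Z}$, and it is generically constant. By Zariski's main theorem it is a disjoint union of open subschemes $\mathcal{Z}_a\subset\mathcal{Z}$ indexed by $a\in V$. For $x\in\mathcal{Z}$ put
\[
F_x=\{a\in V:x\in\mathcal{Z}_a\}.
\]
This is the $\ell$-torsion of the fibre of $A$ at $x$, so its codimension in $V$ is the toric rank of that fibre. Define $F'_x\subset V^r$ in the same way using $B$, and let $T_x$ and $T'_x$ be the orthogonal complements of $F_x$ and $F'_x$. If $x$ is a specialisation of $\xi$ then $F_x\subset F_\xi$ and $T'_\xi\subset T'_x$.

Let $D_j$ be a component of $E$. We say that a component of $\pi^*D_j$ is \emph{matched} if its generic point $\xi$ satisfies $T'_\xi\subset(F_\xi)^r$. Let $\widetilde E_j$ be the sum of the matched components of $\pi^*D_j$, with multiplicities.

Let $x$ be the reduction of $\tilde z_i$ at a place $w\nmid M$. Then $T_x$ and $T'_x$ are the toric parts of $A_i[\ell]$ and $B_i[\ell]$ at $w$. The isogeny $f_i$ preserves toric parts, so $T'_x=(T_x)^r$. If $x$ lies on the component with generic point $\xi$, then
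\[
T'_\xi\subset T'_x=(T_x)^r\subset(F_x)^r\subset(F_\xi)^r.
\]
So every component of $\pi^*E$ which passes through $x$ is matched, and hence
\begin{equation}\label{eq:matched}
\lambda_w(E,z_i)=\sum_je_j\lambda_w(\widetilde E_j,\tilde z_i)\qquad\text{for all }w\nmid M.
\end{equation}

On the other hand, at the generic point $\xi$ of any component of $\pi^*E$ we have $F_\xi\neq V$ and $T'_\xi\neq0$. Choose a nonzero $a\in V$ which is a coordinate of an element of $T'_\xi$. The group $\Symp(V)\times1$ permutes the components of $\pi^*D_j$. It leaves $T'_\xi$ unchanged and moves $F_\xi$ through its translates $\gamma F_\xi$. The proportion of $\gamma\in\Symp(V)$ with $a\in\gamma F_\xi$ is $(|F_\xi|-1)/(|V|-1)<1/\ell$. Thus at most a proportion $1/\ell$ of the components of $\pi^*D_j$ are matched.

\medskip\noindent\emph{Step 3: Comparison of heights.}
By Lemma \ref{lem:heights} we have $h_L(z_i)=O(n_i)$. Combining \eqref{eq:lower}, \eqref{eq:matched}, \eqref{eq:local} and Lemma \ref{lem:runge} gives
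\[
c'n_i\leq C_1\ell^{-1/d}n_i+O_\ell(1),
\]
where $c'$ and $C_1$ do not depend on $\ell$. We choose $\ell$ with $C_1\ell^{-1/d}<c'$ and let $i\to\infty$ to obtain a contradiction.
\end{proof}

We now construct the $B_i$ from a potential congruence, using a form of Zarhin's trick. For a bad place $w$ of a semistable $A/K$ we write $X_w\in\fsp(A[p])$ for the operator of Section \ref{sec:degen}.

\begin{lemma}\label{lem:glue}
Let $A/K$ be typical and semistable of dimension $g$, and let $p$ be an odd prime. Let $\Sigma$ be a set of bad places at which the monodromy pairing over $K_v$ has determinant prime to $p$. Suppose that the operators $X_w$ with $w\in\Sigma$ do not act absolutely irreducibly on $A[p]$. Then there exist a principally polarised abelian variety $B/\Qbar$ and an isogeny $f\colon A^8\to B$ of degree $p^{8g}$ such that
\begin{enumerate}[label=\eniii]
\item every nonzero $\phi\colon A\to B$ satisfies $\phi^*\theta_B=m\theta_A$ with $m\geq p$, and
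\item we have $\delta_w(B)\geq1$ for every $w\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=A[p]$. If the $X_w$ preserve a subspace $0\neq W_0\neq V$, let $W=W_0\oplus W_0$. Otherwise they commute with a nonscalar endomorphism of $V$, and we let $W$ be its graph. In both cases $W$ is a subspace of $V^2=V\otimes\bbF_p^2$ which is preserved by the $X_w$. Moreover neither $W$ nor $W^\perp$ contains $V\otimes x$ for a nonzero $x\in\bbF_p^2$.

The sum of four squares is a split quadratic form over $\bbF_p$, so $\bbF_p^4=U_+\oplus U_-$ for two totally isotropic planes $U_\pm$. The subspace
\[
\mathcal{W}=(W\otimes U_+)\oplus(W^\perp\otimes U_-)\subset V^2\otimes\bbF_p^4=A^8[p]
\]
is isotropic of dimension $8g$ for the product polarisation. Hence $B=A^8/\mathcal{W}$ has a principal polarisation, and the quotient map $f$ and its adjoint $f^\dagger$ satisfy $f^\dagger f=p$ and $ff^\dagger=p$.

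(i) Put $x=f^\dagger\phi\in\Hom(A,A^8)=\bbZ^8$. Then $f\circ x=p\phi$ vanishes on $A[p]$, so $V\otimes x\subset\mathcal{W}$. Expanding $x$ in bases of $U_+$ and $U_-$ shows that $x\equiv0\pmod p$. Thus $\phi=f\circ y$ for some nonzero $y\in\bbZ^8$, and $m=p\sum y_j^2\geq p$.

(ii) Let $w\in\Sigma$, and let $T\subset V$ be the toric part, of dimension $t$. Let $k$ be the dimension of the image of $W$ in $V^2/(T^2)^\perp$. By duality $\dim(W^\perp\cap T^2)=2t-k$. The operator $X_w$ has kernel $(T^2)^\perp$ on $V^2$ and maps $W$ into $W\cap T^2$, so $\dim(W\cap T^2)\geq k$. Therefore
\[
s=\dim(\mathcal{W}\cap T^8)=2\dim(W\cap T^2)+2\dim(W^\perp\cap T^2)\geq4t.
\]
The map induced by $f$ on the tori of the Raynaud extensions has kernel $\mathcal{W}\cap T^8$. So the map of character groups $f^*\colon\Lambda_B\to\Lambda_A^8$ is injective with cokernel of order $p^s$. Over a local field of definition for $f$, functoriality of the monodromy pairing and the relation $ff^\dagger=p$ give $b_{A^8}(f^*x,f^*y)=p\,b_B(x,y)$. Taking determinants we find that
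\[
p^{8t}\det b_B=p^{2s}(\det b_A)^8.
\]
Hence $\delta_w(B)\geq\delta_w(A)\geq1$.
\end{proof}

\begin{coro}\label{coro:irreducible}
Let $(A_i)$ be a Szpiro sequence and let $p_i\to\infty$ be primes with $\log p_i=O(n_i)$. Let $c>0$, and let $\Sigma_i\subset\mathcal{S}_i$ satisfy $\nu(\Sigma_i)\geq cn_i$. Then for all large $i$ the operators $X_w$ with $w\in\Sigma_i$ act absolutely irreducibly on $A_i[p_i]$.
\end{coro}

\begin{proof}
Otherwise Lemma \ref{lem:glue} gives abelian varieties $B_i$ for infinitely many $i$. By \cite[Lemma 5]{Fa} we have $h(B_i)\leq8h(A_i)+4g\log p_i=O(n_i)$. This contradicts Theorem \ref{thm:common}.
\end{proof}

\section{The Mod \texorpdfstring{$p$}{p} Image of Galois}\label{sec:modp}

Let $A/K$ be typical and semistable, let $p$ be large in terms of $g$ and $K$, and put $V=A[p]$ and $G=\bar\rho_{A,p}(G_K)$. Let $\fs\subset\fsp(V)$ be the span of the $X_w$, where $w$ ranges over the bad places at which the monodromy pairing has determinant prime to $p$. A bar will denote extension of scalars to $\Fbar_p$.

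The subspace $\fs$ is normalised by $G$. By Lemma \ref{lem:inertia} the group $G$ contains $1+cX_w$ for every $c\in\bbF_p$, so $[X_w,\fs]\subset\fs$ and $\fs$ is a Lie algebra. By \cite[Theorem A]{No}, a subgroup of $\GL_{2g}(\bbF_p)$ contains the exponential of every nilpotent element in the span of the logarithms of its unipotent elements. Hence
\begin{equation}\label{eq:nori}
\fs=\fsp(V)\quad\text{implies that}\quad G\supset\Symp(V).
\end{equation}

\begin{lemma}\label{lem:tame}
There is an idempotent $P\in\End(\bar V)$ of rank $g$ such that $[P,\bar\fs]\subset\bar\fs$.
\end{lemma}

\begin{proof}
We may assume that $p$ is unramified in $K$ and that $p\geq g+4$. Fix a place above $p$. Let $\tau$ be an element of order prime to $p$ in the image of inertia, which lifts the image of a generator of tame inertia. The module $V$ has a filtration with finite flat graded pieces. Put $f=(2g)!$. By Raynaud's theorem \cite[Corollaire 3.4.4]{Ra74} the eigenvalues of $\tau$ have the form
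\[
\psi^{a_0+a_1p+\dots+a_{f-1}p^{f-1}}\qquad\text{with }a_k\in\{0,1\},
\]
where $\psi$ is the value of a fundamental character of level $f$, and generates $\bbF_{p^f}^\times$. Observe that if $|c_k|\leq p-2$ and $\sum c_kp^k\equiv0\pmod{p^f-1}$, then every $c_k$ is zero. In particular an eigenvalue determines its digits $a_k$. Let $P$ act as $a_0$ on the corresponding eigenspace.

By the same observation, a ratio of two eigenvalues determines the differences of their digits. So $[P,\cdot]$ acts as a scalar on each eigenspace of conjugation by $\tau$, and therefore preserves $\bar\fs$. Finally $\det\tau=\psi^{g(1+p+\dots+p^{f-1})}$ by the Weil pairing, so exactly $g$ eigenvalues have $a_0=1$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Suppose that $0\neq\fs\neq\fsp(V)$, and that $\bar V$ is a direct sum of isomorphic irreducible $\bar\fs$-modules. Then there are decompositions
\[
\bar V=V_1\otimes\dots\otimes V_s\qquad\text{and}\qquad\bar\fs=\fs_1\oplus\dots\oplus\fs_r,
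\]
with $2\leq s\leq g$ and $r\in\{s-1,s\}$, such that $\dim V_j\geq2$ for all $j$, and each $\fs_j\subset\fsl(V_j)$ is simple and acts irreducibly on $V_j$.
\end{lemma}

\begin{proof}
We prove this for any Lie subalgebra of $\fsp_{2g}$, over an algebraically closed field, which satisfies the hypotheses and is normalised by an idempotent $P$ of rank $g$. For fixed $g$ this is a first order statement about the field. It therefore holds in large characteristic if it holds in characteristic $0$, which we now assume.

Since $\bar V$ is a faithful semisimple module, $\bar\fs$ is reductive. Its centre acts by scalars of trace zero, so $\bar\fs$ is semisimple. This gives the two decompositions, with the multiplicity space as a final tensor factor if it has dimension at least $2$. We have $2^s\leq2g$, so $s\leq g$. If $s=1$ then $\bar\fs$ is simple and irreducible. The derivation $[P,\cdot]$ is inner, so $P-\frac12\in\bar\fs$ by Schur's lemma. Then $\bar\fs=\fsp(\bar V)$ by Lemma \ref{lem:classification}, a contradiction.
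\end{proof}

\subsection{Primes of Moderate Size}

\begin{prop}\label{prop:moderate}
Let $(A_i)$ be a Szpiro sequence and let $p_i\to\infty$ be primes with $\log p_i=O(n_i)$. Then $\bar\rho_{A_i,p_i}(G_K)\supset\Symp_{2g}(\bbF_{p_i})$ for all large $i$.
\end{prop}

\begin{proof}
By Corollaries \ref{coro:mostplaces} and \ref{coro:irreducible}, the Lie algebra $\fs$ attached to $(A_i,p_i)$ is absolutely irreducible for large $i$. Suppose that $\fs\neq\fsp(V)$ for infinitely many $i$, and apply Lemma \ref{lem:tensor}. By Lemma \ref{lem:onefactor} each $X_w$ with $w\in\mathcal{S}_i$ lies in a single factor $\fs_j$. So there are an index $j$ and a subset $\Sigma_i\subset\mathcal{S}_i$ of mass at least $n_i/2g$ such that $X_w\in\fs_j$ for all $w\in\Sigma_i$. But $\fs_j$ acts reducibly on $\bar V$, since $s\geq2$. This contradicts Corollary \ref{coro:irreducible}. We conclude by \eqref{eq:nori}.
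\end{proof}

\subsection{Large Primes}
When $\log p$ is large compared with $n(A)$ we no longer control the height of $B$. Instead we use a prime of moderate size to find a Frobenius element which is not a tensor product.

\begin{prop}\label{prop:allp}
Proposition \ref{prop:moderate} holds without the assumption that $\log p_i=O(n_i)$.
\end{prop}

\begin{proof}
Suppose that the conclusion fails for every $i$, after passing to a subsequence. By Proposition \ref{prop:moderate} we have $(\log p_i)/n_i\to\infty$. We now drop the index $i$, and take it to be large.

Put $m=g!$. We say that an invertible operator with eigenvalues $\alpha_1,\dots,\alpha_{2g}$ is \emph{general} if no three of the ratios $(\alpha_a/\alpha_b)^m$, indexed by the ordered pairs with $a\neq b$, are equal. For a diagonal element of $\Symp_{2g}$ the ratios $\alpha_a/\alpha_b$ are the values of the roots, and each root occurs at most twice. Hence $\Symp_{2g}(\bbF_\ell)$ contains a general element when $\ell$ is large.

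We first show that $G$ contains a general element. Let $R$ be the product of the rational primes below the bad places of $A$, so that $\log R\leq n$. Put $k=[K:\bbQ]+1$. For a large prime $\ell$ consider the Galois extension $L=K(A[\ell],\mu_k,R^{1/k})$. It is ramified over $K$ at the bad places and at the places above $\ell$, and it is unramified outside $k\ell R$. By \cite[Proposition 6]{Se81} we have $\log|\Delta_L|=O(\ell^{4g^2+1}n)$. Choose $\ell=\ell_i$ tending to infinity so slowly that $\log\ell\leq n$ and $\log|\Delta_L|=o(\log p)$.

By Proposition \ref{prop:moderate}, the image of $\bar\rho_{A,\ell}$ contains a general element. By \cite[Theorem 1.1]{LMO}, each conjugacy class in $\Gal(L/K)$ is the Frobenius class of an unramified place $v$ with $\log q_v=O(\log|\Delta_L|)$. So there is a good place $v\nmid\ell$, with $\log q_v=o(\log p)$, whose Frobenius is general modulo $\ell$. The eigenvalues $\alpha_a\in\Qbar$ of Frobenius are then general. They are algebraic integers of absolute value $q_v^{1/2}$ in a field of degree at most $(2g)!$. Hence a nonzero difference $(\alpha_a\alpha_d)^m-(\alpha_b\alpha_c)^m$ has norm at most $(2q_v^m)^{(2g)!}<p$. It follows that Frobenius at $v$ is general modulo $p$.

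Next we use the theorem of Masser--W\"ustholz \cite{MW95}. It states that if $K'$ has bounded degree and $p$ exceeds a fixed polynomial in $\max\{1,h(A)\}$, then $A[p]$ is a semisimple $G_{K'}$-module with endomorphism ring $\End(A_{K'})/p$. Since $h(A)=O(n)$, every subgroup of $G$ of index at most $2g$ is absolutely irreducible.

By Corollary \ref{coro:mostplaces} we have $\fs\neq0$. The elements $1+X_w$ used to define $\fs$ generate a normal subgroup of $G$, and this subgroup generates the same associative algebra as $\fs$. By Clifford's theorem $\bar V$ is a semisimple $\bar\fs$-module. The stabiliser in $G$ of an isotypic component has index at most $2g$, so there is only one such component. By \eqref{eq:nori} we may apply Lemma \ref{lem:tensor}.

Write $\bar V=V_1\otimes V'$. The group $G$ permutes the simple ideals of $\bar\fs$, so the normaliser $G_1$ of $\fs_1$ has index at most $g$. It normalises $\End(V_1)\otimes1$, and so consists of tensor products of operators on $V_1$ and $V'$. If $g\geq3$ then one of the two factors has dimension at least $3$, so for each element of $G_1$ some ratio of eigenvalues occurs three times. As $G_1$ contains the $m$-th power of every element of $G$, this contradicts the existence of a general element.

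If $g=2$ then $\fs_1=\fsl(V_1)$, and the symplectic form is the tensor product of the alternating form on $V_1$ with a symmetric form on the plane $V'$. The group $G_1$ preserves the latter up to scalars. So a subgroup of index at most $2$ in $G_1$ preserves $V_1\otimes l$ for an isotropic line $l\subset V'$, which is again a contradiction. The case $g=1$ is excluded by Lemma \ref{lem:tensor}.
\end{proof}

\section{The Adelic Image of Galois}\label{sec:adelic}

\subsection{A Fixed Prime}
For a fixed prime we can apply Runge's method directly.

\begin{prop}\label{prop:ladic}
Let $\ell$ be a prime. There is no Szpiro sequence for which the index of the $\ell$-adic image of Galois in $\GSp_{2g}(\bbZ_\ell)$ tends to infinity. (Here infinite indices are allowed.)
\end{prop}

\begin{proof}
Suppose that $(A_i)$ is such a sequence. We may assume that it is generic in its closure in $\Abar_g$. Let $Y$ be a resolution of this closure on which the preimage of the boundary is a simple normal crossings divisor $D=\sum D_j$. Choose a smooth model with relative simple normal crossings over some $\mathcal{O}_k[1/M]$. The point $y_i\in Y$ above $A_i$ is defined over $K_i=kK(A_i[3])$, whose ramification index over $K$ is at most $3$ at almost all $w$.

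Let $m_j$ be the intersection multiplicity of $y_i$ with $D_j$ at $w$, computed over $K_i$. By \eqref{eq:local} and Lemma \ref{lem:heights} there is an integer $b$ such that $1\leq\sum m_j\leq b$ on a set $\Sigma_i$ of places of mass at least $n_i/2$. Blowing up all the strata of $D$, in order of increasing dimension, replaces multiplicities $m_1\geq\dots\geq m_s$ by $m_1-m_2,\dots,m_{s-1}-m_s,m_s$. This decreases their sum unless only one of them is nonzero. After doing this $b$ times we may assume that, for $w\in\Sigma_i$, the point $y_i$ meets exactly one $D_j$, with multiplicity at most $b$.

Choose a compatible system of connected components $Y_r$ of the covers of $Y\setminus D$ which parametrise bases of the $\ell^r$-torsion. Its Galois group $\Gamma\subset\Symp_{2g}(\bbZ_\ell)$ is Zariski dense by Proposition \ref{prop:monodromy}. Let $\tau_j=1+X_j\in\Gamma$ be the local monodromy around $D_j$, where $X_j\neq0$ and $X_j^2=0$. Lift each $y_i$ to this tower. This gives a basis of the Tate module of $A_i$, and we let $G_i\subset\GSp_{2g}(\bbZ_\ell)$ be the image of Galois in this basis.

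After passing to a subsequence, there is a closed subgroup $G_\infty$ such that, for every $r$, the groups $G_i$ and $G_\infty$ agree modulo $\ell^r$ for all large $i$. If $G_\infty$ contained the principal congruence subgroup of level $\ell^r$, with $r\geq2$, then so would $G_i$ for large $i$. (This follows from agreement modulo $\ell^{r+1}$, by taking $\ell$-th powers.) So $G_\infty$ is not open. Its multiplier is open, so its Lie algebra $\mathfrak{h}$ does not contain $\fsp_{2g}$.

The set of $\gamma\in\Gamma$ with $\gamma\tau_j^{b!}\gamma^{-1}\in G_\infty$ is contained in the analytic subset where $\gamma X_j\gamma^{-1}\in\mathfrak{h}$. Every nonempty open subset of $\Gamma$ is Zariski dense in $\Symp_{2g}$, and the conjugates of $X_j$ span $\fsp_{2g}$. This analytic subset therefore has empty interior, and hence measure zero.

Let $\widetilde E_j$ be the sum of those components above $D_j$, in the normalisation of $Y$ in $Y_r$, for which the $b!$-th power of the inertia group lies in $G_\infty$ modulo $\ell^r$. We have shown that they form a proportion at most $\varepsilon_r$ of the components, where $\varepsilon_r\to0$.

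Fix $r$, and take $i$ large. For almost all $w\in\Sigma_i$ the lift $\tilde y_i$ reduces to a single boundary component. By Abhyankar's lemma \cite[XIII.5]{SGA1}, inertia at $w$ over $K_i$ acts on $A_i[\ell^r]$ through the $m_j$-th power of the inertia group of that component. This power lies in $G_i$ modulo $\ell^r$, so the component occurs in $\widetilde E_j$ and $\lambda_w(\widetilde E_j,\tilde y_i)\geq1/3$. Now \eqref{eq:local} and Lemmas \ref{lem:heights} and \ref{lem:runge} give
\[
n_i/6\leq C_1\varepsilon_r^{1/\dim Y}n_i+O_r(1),
\]
with $C_1$ independent of $r$. This is a contradiction when $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider typical semistable $A/K$ of dimension $g$ with $\sigma(A)\leq\sigma$, and put $G=\rho_A(G_K)$. By Proposition \ref{prop:allp} there exists $p_0\geq5$ such that $G$ modulo $p$ contains $\Symp_{2g}(\bbF_p)$ whenever $p>p_0$ and $n(A)>p_0$. By Proposition \ref{prop:ladic}, the $\ell$-adic images for $\ell\leq p_0$ have bounded index once $n(A)$ is large enough. It remains to combine these statements.

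Let $G'\subset G$ be the subgroup which is trivial modulo every prime $\ell\leq p_0$. It is normal of bounded index. For $p>p_0$ the simple group $\PSp_{2g}(\bbF_p)$ is larger than each $\PSp_{2g}(\bbF_\ell)$ with $\ell\leq p_0$, so it is not a subquotient of $G/G'$. Hence $G'$ modulo $p$ still contains $\Symp_{2g}(\bbF_p)$.

Let $G''\subset\Symp_{2g}(\Zhat)$ be the intersection of the closed derived series of $G'$. It projects trivially at each $\ell\leq p_0$, where the projection $G'_\ell$ of $G'$ is a pro-$\ell$ group. For $p>p_0$ it maps onto $\Symp_{2g}(\bbF_p)$, and hence onto $\Symp_{2g}(\bbZ_p)$ by Serre's lifting lemma \cite{Se86}. These groups have no common simple quotients, so $G''=\prod_{p>p_0}\Symp_{2g}(\bbZ_p)$ by Goursat's lemma.

The projection of $G'$ to the primes $\ell\leq p_0$ is $\prod G'_\ell$. Each $G'_\ell$ is one of finitely many open subgroups of $\GSp_{2g}(\bbZ_\ell)$, and its closed commutator subgroup is open in $\Symp_{2g}(\bbZ_\ell)$. It follows that $G\cap\Symp_{2g}(\Zhat)$ has bounded index in $\Symp_{2g}(\Zhat)$. The multiplier of $\rho_A$ is the cyclotomic character, whose image has index at most $[K:\bbQ]$.
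\end{proof}

\subsection{Consequences of Vojta's Conjecture}
We use the following form of the conjecture \cite[Conjecture 2.3]{Vo}. It is shown in \cite{Vo} to be equivalent to the form without truncated counting functions.

\begin{conj}[Vojta]\label{conj:vojta}
Let $Y$ be a smooth projective variety over a number field $k$, let $D$ be a normal crossings divisor, let $L$ be a big divisor, and let $r\geq1$ and $\varepsilon>0$. Then for all $y\in Y(\Qbar)$ of degree at most $r$, outside a proper closed subset,
\[
h_{K_Y+D}(y)\leq N^{(1)}(D,y)+d(y)+\varepsilon h_L(y)+O(1).
\]
Here $d(y)$ is the logarithmic root discriminant of $k(y)$, and $N^{(1)}(D,y)$ is the sum of $\log q_w/[k(y):\bbQ]$ over the finite places $w$ of $k(y)$ at which $y$ meets $D$ in a fixed model.
\end{conj}

The next deduction is of a familiar kind (compare \cite{AV}).

\begin{lemma}\label{lem:szpiro}
Assume Conjecture \ref{conj:vojta}. Then $\sigma(A)$ is bounded as $A$ ranges over the semistable principally polarised abelian varieties of dimension $g$ over $K$.
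\end{lemma}

\begin{proof}
Suppose that $\sigma(A_i)\to\infty$. Then $h(A_i)\to\infty$, and we may assume that the $A_i$ are generic in a subvariety of $\Abar_g$ of positive dimension. Choose $(Y,D)$ and $y_i$ as at the start of the proof of Proposition \ref{prop:ladic}. The period map on $Y\setminus D$ is generically immersive, so $K_Y+D$ is big by \cite[Theorem 0.1]{Zu}. The extension $K(A_i[3])/K$ has bounded degree and is unramified outside $3$ and the bad places. Hence $N^{(1)}(D,y_i)+d(y_i)=O(1+n(A_i))$. Taking $L=K_Y+D$ and $\varepsilon=1/2$ gives $h_{K_Y+D}(y_i)\leq O(1+n(A_i))$. Since $K_Y+D$ is big and the sequence is generic, we obtain $h(A_i)\leq O(1+n(A_i))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vojta}]
(i) For $v\in S$ the abelian variety $A$ becomes semistable over $K_v(A[15])$, and there are only finitely many possibilities for this local field. So there is a single finite extension $K'/K$ over which all the $A$ in question are semistable. We apply Lemma \ref{lem:szpiro} and Theorem \ref{thm:main} over $K'$. Those $A$ with $n(A_{K'})<C$ have good reduction outside a fixed finite set of places of $K$, so there are finitely many of them by \cite{Fa}.

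(ii) Suppose that the index is at most $C$. Then the image of $\bar\rho_{A,p}$ contains every element of order $p$ when $p>C$, and hence contains $\Symp_{2g}(\bbF_p)$. The multiplier is surjective when $p$ is unramified in $K$.

(iii) Suppose that $A[N]\cong A[N]\otimes\chi$ for a nontrivial quadratic character $\chi$. Then $2\Tr\rho_A(s)\equiv0\pmod N$ whenever $\chi(s)=-1$. Fix such an $s$, and put $R=\rho_A(s)$ and $m=(2C)!$. The group $\rho_A(\ker\chi)$ has index at most $2C$, so it contains $1+mX$ for every $X$ of the form $\langle\cdot,u\rangle u$ with $u\in\bbZ^{2g}$. Applying the trace condition to $R$, $R(1+mX)$, $R(1+mX')$ and $R(1+mX)(1+mX')$ gives
\[
2m^2\Tr(RXX')\equiv0\pmod N.
\]
The products $XX'$ span a subgroup of $M_{2g}(\bbZ)$ of finite index $e$, depending only on $g$. Since $R$ is invertible, $N$ divides $2m^2e$. The theorem follows after increasing $C$.
\end{proof}

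\begin{remark}\label{rem:limits}
Our method does not remove either of the remaining hypotheses. At a place of additive reduction inertia may act on both factors of a tensor product, so Lemma \ref{lem:onefactor} has no analogue there. When $g\in\cE$ the Lie algebra $\fs$ could be simple, irreducible and smaller than $\fsp_{2g}$, and in that case there is no tensor decomposition from which to construct a potential congruence.
\end{remark}

\end{document}
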